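\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tor}{\mathbf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wu}{W^{\mathrm{u}}}
\newcommand{\Ws}{W^{\mathrm{s}}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Localized Frequency Synchrony on General Networks]{Localized Frequency Synchrony on General Networks: Classification and Heteroclinic Switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Identical oscillators in a network can rotate at different average frequencies, and which of them are fast or slow may change over time. Such localized frequency synchrony has been established rigorously for particular architectures. Here we determine which undirected networks support it. For identical phase oscillators with a single pairwise coupling function, a connected graph admits a weak chimera if and only if it is neither complete nor the cycle of length four. On all other connected regular graphs, and on all connected graphs of minimal degree at least three, the only constraint is that twin vertices share their frequency. For suitable coupling functions, every pattern that respects this constraint is realized by a stable periodic orbit, every finite sequence of patterns by stable periodic switching, and every finite collection of patterns by a structurally stable heteroclinic network. Neither symmetry nor higher-order interactions are needed.
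\end{abstract}

\maketitle

\section{Introduction}

Oscillators that are identical and identically coupled need not share a frequency. In a chimera state~\cite{KB,AS04}, part of a network is locked while the rest drifts. For finite networks this is captured by the notion of a weak chimera~\cite{AB}, a recurrent invariant set on which some oscillators have the same average frequency and others do not. Whether this can happen depends on the network. It is impossible for all-to-all coupling~\cite{AS92}. More generally, two oscillators have the same frequency whenever the set where their phases agree is invariant~\cite{GJS}. Existence results, on the other hand, have relied on particular architectures, such as weakly coupled populations~\cite{AB,BA} or specific small networks~\cite{AB,BMB}. On finite rings with nonlocal coupling, simulations suggest that chimeras are transient for sinusoidal interactions~\cite{WO} but can persist with higher harmonics~\cite{SO}. On which networks chimeras can exist at all is listed as an open problem in~\cite[Section~8.6]{PA}.

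A second question concerns switching. Bick~\cite{B18,B19} constructed robust heteroclinic cycles along which localized frequency synchrony moves from one population to the next. He asked in~\cite{B18} whether any given itinerary can be realized by a heteroclinic structure between chimeras. Stability, large populations, and heteroclinic dynamics on hypergraphs were subsequently studied in~\cite{BL,BBK,BG}. The cycles of~\cite{B18,B19} depend on nonpairwise interactions that give each population its own phase-shift symmetry. With pairwise coupling, switching between chimeras has been observed numerically in a ring of six populations~\cite{LK}. This leaves open which of these ingredients (populations, symmetry, nonpairwise terms) are actually necessary.

Here we show that none of them is. We fix an unweighted undirected graph and vary only the coupling function, which is the same on all edges. Our main result, Theorem~\ref{thm:main}, applies to every connected regular graph with at least four vertices and to every connected graph of minimal degree at least three. It states that \emph{any closed curve in phase space that avoids an explicit family of invariant hypersurfaces is approximated, with its timing, by a stable periodic orbit}. It also states that any finite family of such curves through a common point is approximated by a horseshoe. This has three consequences. First, a connected graph supports weak chimeras if and only if it is neither complete nor the $4$-cycle (Theorem~\ref{thm:class}). Second, on the graphs of Theorem~\ref{thm:main} other than the $4$-cycle, the obstruction of~\cite{AS92,GJS} is the only one (Theorem~\ref{thm:freq}). Third, on these graphs any patterns of localized frequency synchrony can be joined by a heteroclinic network that realizes every itinerary (Theorem~\ref{thm:switch}).

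The difficulty is that one function of one variable has to serve all edges. An established way to design local dynamics is to prescribe the coupling function separately near the phase differences of a given state~\cite{OMA,BA}, possibly with dead zones in between~\cite{ABP}. We use this idea throughout. However, if two neighbors have different frequencies, their phase difference sweeps the whole circle and meets everything that was prescribed for the other edges. We therefore store each piece of the intended trajectory in very narrow intervals of phase differences, through which one or two edges creep. Edges that pass such an interval at high speed barely notice it. Conversely, three oscillators on a path can carry an edge across a previously stored interval, however strong the forces there are. The last step, from trajectories to horseshoes, is the classical construction of Smale and Shilnikov.

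The paper is organized as follows. Section~\ref{sec:prelim} fixes notation and describes the obstructions. In Section~\ref{sec:tracks} we approximate curves by polygons of a special form, and in Section~\ref{sec:realize} we turn these polygons into trajectories. In Section~\ref{sec:close} we close the trajectories up and prove the main theorem. Section~\ref{sec:conseq} contains the consequences for frequency synchrony, and Section~\ref{sec:disc} some concluding remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Phase oscillator networks on graphs}

Let $G=(V,E)$ be a finite connected simple graph with at least two vertices, and write $j\sim k$ if $\{j,k\}\in E$. Let $\Tor=\R/2\pi\Z$. For a smooth coupling function $g:\Tor\to\R$ consider
\begin{equation}\label{eq:net}
\dot\theta_k=\omega+\sum_{j\sim k}g(\theta_j-\theta_k),\qquad k\in V.
\end{equation}
Reducing the common phase shift gives a vector field $X_g$ on $M=\Tor^V/\Tor$ that does not depend on~$\omega$. We work on~$M$ and set $\omega=0$. For $S\subset V$, the indicator vector $\one_S$ is regarded as a direction in~$M$.

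We call $g(\theta_j-\theta_k)$ the \emph{force} that the edge $e=\{j,k\}$ exerts on~$k$. Orient each edge and let $\phi_e=\theta_j-\theta_k$ be its phase difference. The \emph{value} of~$e$ is $\dist(\phi_e,2\pi\Z)\in[0,\pi]$. We identify a set of values with the corresponding symmetric subset of~$\Tor$. At a value $\tau\in(0,\pi)$, the forces on the two endpoints are $g(\tau)$ and $g(-\tau)$, and they can be prescribed independently. We have
\begin{equation}\label{eq:drive}
\dot\phi_e=D_e+g(-\phi_e)-g(\phi_e),
\end{equation}
where the \emph{drive} $D_e$ collects the contributions of all other edges.

Most of our results assume the following.
\begin{itemize}
\item[(H)] Every vertex has degree at least two, and no vertex of degree two lies in a triangle.
\end{itemize}
Under (H) we have $|V|\geq4$, and for each path $a\sim b\sim k$ the vertex~$a$ has a neighbor $d\notin\{b,k\}$. Condition~(H) holds if the minimal degree is at least three. It also holds for all connected regular graphs with at least four vertices.

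\subsection{Frequencies and invariant walls}

Oscillators $j,k$ are \emph{frequency synchronized} along a solution if $(\theta_j(t)-\theta_k(t))/t\to0$ for continuous lifts of the phases. A \emph{weak chimera}~\cite{AB} is a connected chain-recurrent invariant set on each trajectory of which some pair of oscillators is frequency synchronized and some other pair is not.

Along a periodic orbit of $X_g$ with period~$T$, the phases advance by $2\pi w$ up to a common shift, where $w\in\Z^V$ is the \emph{winding vector}. The average frequencies of $j$ and~$k$ differ by $2\pi(w_j-w_k)/T$. Thus the orbit is a weak chimera if $w$ is nonconstant and has a repeated entry.

\begin{defn}
Two vertices $j,k$ are \emph{twins} if exchanging them is an automorphism of~$G$. The \emph{walls} of~$G$ are the hypersurfaces $\{\theta_j=\theta_k\}$ for twins $j\neq k$. If $G$ is the $4$-cycle $a\sim b\sim c\sim d\sim a$, then $\{\theta_a+\theta_c=\theta_b+\theta_d\}$ is a wall as well.
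\end{defn}

Being twins is an equivalence relation. It has a single class only if $G$ is complete. The first part of the following lemma goes back to~\cite{AS92,GJS}.

\begin{lem}\label{lem:walls}
The walls are invariant for every~$g$, and the lifted phase difference of twins is bounded along every solution. If $G$ is complete or the $4$-cycle, all lifted phase differences are bounded.
\end{lem}

\begin{proof}
The wall of two twins is the fixed point set of a symmetry. Hence it is invariant and cannot be crossed. For the $4$-cycle let $Q=\theta_a+\theta_c-\theta_b-\theta_d$ and $f(\phi)=g(\phi)-g(-\phi)$. Then
\[
\dot Q=f(\theta_b-\theta_a)+f(\theta_d-\theta_c)+f(\theta_d-\theta_a)+f(\theta_b-\theta_c).
\]
As $f$ is odd, the terms cancel in pairs if $Q\in2\pi\Z$. So $Q$, $\theta_a-\theta_c$, and $\theta_b-\theta_d$ are bounded, and with them all phase differences.
\end{proof}

\subsection{Horseshoes}

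Hyperbolic periodic orbits and hyperbolic sets persist under $C^1$-small perturbations~\cite{KH}. We also use the following form of the Smale--Shilnikov construction; cf.~\cite{Sh,KH}.

\begin{lem}\label{lem:horse}
Let $Z^t$ be a smooth flow with a hyperbolic equilibrium whose unstable manifold $\Wu$ is one-dimensional. Let $q_1,\dots,q_m$ be distinct points of $\Wu$ other than the equilibrium. Let $H_j$ be a local diffeomorphism near $q_j$ such that the points $H_j(q_j)$ are distinct and $H_j(\Wu)$ meets the stable manifold $\Ws$ transversally at $H_j(q_j)$. Then, for all large~$t$, the map that equals $Z^t\circ H_j$ near~$q_j$ has a hyperbolic set on which it is conjugate to the full shift on $m$ symbols. This set can be found in any given neighborhood of $\{q_1,\dots,q_m\}$.
\end{lem}

\begin{proof}
Take small boxes $Q_j$ around $q_j$, foliated by arcs parallel to $\Wu$ and by transverse discs. Choose them so thin that $H_j$ maps every arc to a curve that crosses $\Ws$ transversally. By the inclination lemma~\cite{PdM}, for large~$t$ the map $Z^t$ stretches a piece of each such curve across each~$Q_k$, with arbitrarily large expansion and $C^1$-close to~$\Wu$. The inclination lemma for $Z^{-t}$ gives the corresponding statement for preimages of the discs. These are the covering and cone conditions for a horseshoe.
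\end{proof}

\section{Polygonal Tracks in Phase Space}\label{sec:tracks}

In Sections~\ref{sec:tracks}--\ref{sec:close} we assume~(H). We fix closed curves $\gamma_1,\dots,\gamma_m$ in~$M$ that have a common base point and avoid the walls. A path \emph{follows} another within~$\eps$ if their distance is less than~$\eps$ after a monotone reparametrization. The present section is purely geometric: no coupling function is involved yet.

\subsection{Coincidences}

The \emph{coincidence set} $\Co\subset M$ consists of the points where two different edges have the same value, or where an edge has value $0$ or~$\pi$. We say that these edges are \emph{involved}. The set $\Co$ is a finite union of connected flat hypersurfaces.

\begin{lem}\label{lem:coin}
For each of these hypersurfaces that is not a wall, there is an edge~$x$ such that $\one_x$ is transverse to the hypersurface and $x$ is not involved at its generic points.
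\end{lem}

\begin{proof}
There are four types of hypersurfaces.

On $\theta_a-\theta_b=\pi$, only the edge $\{a,b\}$ is involved. Take any other edge at~$a$.

On $\theta_a=\theta_b$, the involved edges are $\{a,b\}$, if present, and the edges from $a$ and~$b$ to common neighbors. Since $a,b$ are not twins, some third vertex is adjacent to exactly one of them. Take that edge.

On $\theta_a+\theta_c=2\theta_b$, only $\{a,b\}$ and $\{b,c\}$ are involved. Take an edge that leaves $\{a,b,c\}$.

On $\theta_a+\theta_c=\theta_b+\theta_d$, only edges between $\{a,c\}$ and $\{b,d\}$ are involved. Take an edge that leaves $\{a,b,c,d\}$, or one of $\{a,c\}$, $\{b,d\}$. If there is no such edge, then by~(H) the graph is the $4$-cycle and the hypersurface is a wall.
\end{proof}

\subsection{Skeletons}

Take a depth-first search tree of~$G$. Call a leaf of maximal depth~$1$ and its parent~$2$. Every child of~$2$ is a leaf and hence, by~(H), adjacent to a proper ancestor of~$2$. Therefore $G-\{1,2\}$ is connected. By~(H) there are vertices $3\sim1$ and $4\sim2$ such that $1,2,3,4$ are distinct. Set $x_0=\{1,2\}$ and $y_0=\{1,3\}$, oriented so that $\phi_{x_0}=\theta_1-\theta_2$ and $\phi_{y_0}=\theta_1-\theta_3$.

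A \emph{leg} with \emph{pivot} $x=\{a,b\}\in E$ and sign $\sigma=\pm1$ is either a segment $\{p+\sigma\mu\one_x\mid 0\le\mu\le\mu_0\}$ or a parallelogram
\begin{equation}\label{eq:leg}
\{p+\sigma(\mu\one_x+\lambda\one_{\{a,b,d\}})\mid 0\le\mu\le\mu_0,\ 0\le\lambda\le\lambda_0\},
\end{equation}
where $d\sim a$, $d\neq b$, and $\mu_0,\lambda_0>0$. The leg leads from the \emph{corner}~$p$ to the opposite corner; only these two points are called corners.

A \emph{skeleton} consists of a station and $m$ chains of legs. The \emph{station} is a pair of segments with pivot~$x_0$ and sign~$+$, leading from a point $o^-$ to a point~$o$ and from $o$ to a point~$o^+$. Each chain leads from $o^+$ to~$o^-$ and begins and ends with pivot~$y_0$.

A \emph{stint} is a maximal family of legs with the same pivot that is connected through shared corners. Thus the station is one stint, and the chains have one common stint at~$o^+$ and one at~$o^-$. The value of the pivot is constant on a stint; we call it the \emph{mark} of the stint. An \emph{event} on a leg is either the occurrence of a coincidence, or the occurrence of a given mark as the value of a given edge other than the pivot.

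\begin{lem}\label{lem:skel}
There are skeletons whose $j$th chain, together with the station, follows $\gamma_j$ as closely as desired, and which have the following properties.
\begin{enumerate}
\item[(S1)] Legs of different stints that share a corner are segments with adjacent pivots. Each of them increases the phase difference of the other's pivot.
\item[(S2)] No corner lies in~$\Co$. On each leg, the values of different edges have disjoint ranges in $(0,\pi)$, with the following exception. A segment outside the station may meet $\Co$ in one point, at which its pivot is not involved. The ranges are then disjoint on each side of this point.
\item[(S3)] Different stints have different marks. No event occurs at a corner, except that where two stints meet, both pivots have the values of their own marks. No two events occur at the same point of a segment or along the same line of a parallelogram.
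\end{enumerate}
\end{lem}

\begin{proof}
Perturb the curves so that their base point is not in~$\Co$ and they meet $\Co$ finitely often, each time along a short segment as in Lemma~\ref{lem:coin}. The values of involved edges separate linearly along such a segment, so it satisfies~(S2). The rest of the curves has positive distance from~$\Co$, and all sufficiently small legs near it satisfy~(S2).

Fix a closed sequence of pairwise consecutively adjacent edges that starts at~$y_0$ and contains all edges. A \emph{block} is a sequence of stints with these pivots. Each of its stints begins and ends with a segment whose sign is dictated by~(S1). In between, it contains two parallelograms of opposite sign for each possible choice of $a$ and~$d$ in~\eqref{eq:leg}. Such a pair produces an arbitrary linear combination of $\one_x$ and $\one_{\{d\}}$, and every vertex occurs as some~$d$. So any small displacement is produced by a small block, and the displacement of a given block can be varied freely.

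Choose a short station at the base point. Cover the curves by many small blocks, ending with a stint with pivot~$y_0$. Insert each segment that meets $\Co$ into a stint with the appropriate pivot. This gives (S1) and~(S2).

The skeletons of this combinatorial type form an open subset of an affine space, on which (S1) and (S2) are open conditions. Each event is an affine condition on a leg. Moreover, two edges can only be at the same mark at a point of~$\Co$. Hence (S3) can only fail if one of finitely many relations
\begin{equation}\label{eq:rel}
\beta(P)=a_0+a_1\tau_1+a_2\tau_2,\qquad a_1\neq0,
\end{equation}
holds. Here $P$ is a leg or a corner, $\beta$ is a linear form that is constant on~$P$, and $\tau_1,\tau_2$ are the phase differences of the pivots of two different stints that do not contain~$P$. We allow $a_2=0$. It suffices to show that no such relation holds identically.

Remove from each chain one block that meets neither $P$ nor these stints. What remains is a tree of legs. Every small change of this tree extends to the skeleton, since the removed blocks can be adjusted. Among the stints with nonzero coefficient in~\eqref{eq:rel}, choose one that is farthest from~$P$ in the tree. Let $L$ be the first leg on the way from this stint to~$P$; possibly $L=P$. Lengthen $L$ by~$t$, translating the part of the tree that contains the chosen stint. By~(S1), the phase difference of the pivot of this stint changes by~$\pm t$. Since each corner lies in at most two stints, nothing else in~\eqref{eq:rel} changes. Thus a generic perturbation of the skeleton satisfies~(S3).
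\end{proof}

\subsection{Tracks}

A \emph{run} is a segment traversed in the direction $\pm\one_S$, where $S$ is the vertex set of a path in~$G$ with one or two edges. This path is the \emph{motor} of the run. An edge is \emph{moving} if exactly one of its endpoints lies in~$S$. A moving edge is \emph{terminal} if the motor has two edges and the moving edge is not attached to its middle vertex.

A \emph{track} is a finite chain of runs. We consider $m$ tracks, each of which begins with a translate of the second leg of the station and ends with a translate of the first. We order all runs by listing the tracks one after the other. If an edge belongs to the motor during a maximal sequence of consecutive runs, its value there is the \emph{mark} of this sequence. The first and last runs of all tracks count as one such sequence, again called the station.

\begin{defn}
The tracks are \emph{admissible} if the following hold.
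\begin{enumerate}
\item[(T1)] The marks are distinct numbers in $(0,\pi)$. Each motor edge is moving in the run before its sequence (its \emph{arrival}) and in the run after it (its \emph{departure}). It moves in the same direction in both, which we call \emph{forward}.
\item[(T2)] Apart from these arrivals and departures, an edge outside the motor has the value of a mark only at finitely many interior points of runs, called \emph{crossings}. At a crossing, exactly one edge outside the motor has the value of a mark. This edge is moving, and the mark is not that of a current motor edge.
\item[(T3)] If a run outside the station crosses the mark of the station or of an earlier run, then the crossing edge is terminal.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:tracks}
Let $\eps>0$, and let finitely many parameter values other than the base point be given on each curve. There are a point $o\notin\Co$ and a neighborhood $U$ of~$o$ with the following property. Suppose that $q_j,p_j$ are sufficiently close to~$o$, have the same $\phi_{x_0}$ as~$o$, and satisfy
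\begin{equation}\label{eq:order}
\phi_{y_0}(q_1)<\dots<\phi_{y_0}(q_m),\qquad \phi_{y_0}(p_1)>\dots>\phi_{y_0}(p_m).
\end{equation}
Then there are admissible tracks from $q_j$ to~$p_j$ that follow $\gamma_j$ within~$\eps$, and the following hold.
\begin{enumerate}
\item[(T4)] On~$U$, the values of different edges have disjoint ranges in $(0,\pi)$. The only mark in these ranges is that of the station.
\item[(T5)] To each given parameter value there corresponds a \emph{waiting point}. This is an interior point of a run with one motor edge that is not a crossing, and at which no edge has a value in these ranges.
\end{enumerate}
\end{lem}

\begin{proof}
Perturb the curves so that, at the given parameters, no edge has a value that some edge has at the base point. Take a sufficiently fine skeleton from Lemma~\ref{lem:skel}. We keep the station and replace the other legs, in order, by runs whose motors contain the pivot. Initially the marks are those of the stints. Every run with two motor edges adds a new mark.

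\emph{Choice of new marks.} In the constructions below, the new marks can be varied independently in small intervals. We choose them different from all existing marks and from the values of edges at all existing corners. We also require that the events they cause on runs already constructed, and on legs still to be treated, are distinct from each other and from all previous events in the sense of~(S3). This excludes finitely many possibilities for each new mark and for each sum or difference of two of them. So (S3) remains valid throughout.

\emph{Parallelograms.} On the leg~\eqref{eq:leg}, events occur along finitely many lines of three kinds:
\begin{itemize}
\item $\mu=\text{const}$, for edges between $d$ and $\{a,b\}$;
\item $\lambda=\text{const}$, for the other edges at~$d$;
\item $\mu+\lambda=\text{const}$, for the other moving edges at $a$ or~$b$.
\end{itemize}
Join the two corners by a monotone staircase of $\mu$-steps and $\lambda$-steps. Let it begin and end with $\mu$-steps and cross the lines of the third kind only during $\mu$-steps. After a small perturbation, it avoids all intersections of the lines and turns only off the lines. The $\lambda$-steps are runs with motor $d\sim a\sim b$. They cross only lines of the second kind, and the corresponding edges are terminal. The $\mu$-steps are runs with motor~$x$.

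\emph{Detours.} Now consider a run with motor $x=\{a,b\}$ and direction $\sigma\one_x$, which is a $\mu$-step or a segment of the skeleton. Suppose that a moving edge crosses an existing mark. Label the endpoints of~$x$ so that this edge is $y=\{b,k\}$. By~(H) there is $d\sim a$ with $d\notin\{b,k\}$. Let $r>0$ be small and $2r<r'<3r$. Stop at distance~$r$ before the crossing and perform the three runs
\[
2r\sigma\one_{\{d,a,b\}},\qquad r'\sigma\one_x,\qquad -2r\sigma\one_{\{d,a,b\}}.
\]
This returns exactly to the original run, at distance $r'-r$ beyond the crossing. The edge~$y$ passes the mark once, during the first of the three runs, where it is terminal. For small~$r$, the detour meets neither $\Co$ nor any other existing mark. The edge $\{a,d\}$ acquires two new marks, which vary independently with $r$ and~$r'$. It leaves each of them in the direction in which it arrived.

By~(S2), a mark created on a leg is not met again on that leg: no other edge has values in this range, and the edge that created the mark moves on. The only exception is a segment that meets~$\Co$. There we treat the two sides one after the other, and the same argument applies to each side. Hence finitely many detours suffice.

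We obtain tracks from $o$ to~$o$ that satisfy (T1)--(T3), except that the marks of the two common stints are shared by all tracks. Properties (T4) and (T5) hold for a sufficiently small~$U$.

\emph{Endpoints.} The directions of the runs of each track span the tangent space. So we can move its endpoints to $q_j$ and~$p_j$ by slightly changing the lengths of the runs outside the station. By~\eqref{eq:order}, each of the two shared marks splits into $m$ distinct marks. A crossing of a shared mark becomes $m$ crossings by the same edge in the same run, and all other crossings persist.

New crossings arise only when $y_0$ arrives at or departs from one of the split marks. Those in the station are not restricted by~(T3). The others occur when $y_0$ departs upwards from the first stint of track~$j$, or arrives from below at its last stint. By~\eqref{eq:order}, it then passes only marks of later tracks. Thus the tracks are admissible.
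\end{proof}

\section{Coupling Functions that Realize Tracks}\label{sec:realize}

We now construct a coupling function whose trajectories follow given admissible tracks. Runs will be traversed at speed~$3$, while the last two terms in~\eqref{eq:drive} together stay below~$2$ in modulus. Accordingly, we call $g$ \emph{tame} if
\[
|g(\phi)-g(-\phi)|<2\quad\text{for all }\phi\in\Tor.
\]
There is no restriction on the even part of a tame function.

\subsection{Narrow perturbations}

\begin{lem}\label{lem:narrow}
Let $g$ be tame and let $K\subset(0,\pi)$ be a finite union of closed intervals. Consider a solution of $X_g$ on a compact time interval. Suppose that at each time at most one edge~$e$ has its value in~$K$, that $|D_e|>2$ at such times, and that no edge has its value in~$K$ at the two endpoints. Let $g_n$ be tame, with $g_n\to g$ in $L^1(\Tor)$ and in $C^1$ outside~$K$. Then, near this solution, the solutions of $X_{g_n}$ converge uniformly to those of~$X_g$, and the transition maps between transverse sections converge in~$C^1$. This holds forward and backward in time, and uniformly over compact families of such solutions.
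\end{lem}

\begin{proof}
By~\eqref{eq:drive}, an edge with value in~$K$ has nonzero speed. So the visits to~$K$ form finitely many disjoint closed time intervals. Enlarge them slightly. Outside the enlarged intervals, the vector fields converge in~$C^1$ near the solution.

On each enlarged interval a single edge~$e$ is concerned. By tameness, $|\dot\phi_e|$ is bounded below near the solution, uniformly in~$n$. Use $\phi=\phi_e$ as the independent variable, and let $\psi$ consist of time and the remaining coordinates on~$M$. The equation becomes $d\psi/d\phi=F_n(\phi,\psi)$. Here $F_n$ is a quotient whose numerator and denominator are affine in $g_n(\phi)$ and $g_n(-\phi)$, and whose dependence on~$\psi$ involves only edges with values outside~$K$. If $F$ is the corresponding expression for~$g$, then
\[
\|F_n(\phi,\cdot)-F(\phi,\cdot)\|_{C^1}\le C\bigl(|g_n-g|(\phi)+|g_n-g|(-\phi)\bigr)+o(1).
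\]
The right-hand side tends to zero in~$L^1$. Gronwall's inequality, applied to the equation and to its variational equation, proves the assertion. Uniformity follows by compactness.
\end{proof}

\subsection{The station}

Let $\delta>0$ be small and put $u=\phi_{x_0}-\phi_{x_0}(o)$. Define $g_0$, supported near the mark of the station, by letting $x_0$ exert the forces
\[
c_0(u)+\delta^2\chi(u)\ \text{ on vertex }1,\qquad c_0(u)\ \text{ on vertex }2.
\]
Here $0\le\chi\le1$ is smooth, equals~$1$ for $|u|\le4\delta$, and vanishes for $|u|\ge5\delta$. The smooth function $c_0\geq0$ consists of two plateaus of height~$3$, centered at $u=\mp2\delta$, with flanks of width~$\delta^3$. The integral of each plateau is $\delta^2$ times the length of the corresponding leg of the station.

The function $g_0$ is tame and $\|g_0\|_{L^1}=O(\delta^2)$. As long as no other edge exerts a force and $|u|\le4\delta$, we have $\dot u=\delta^2$. The two plateaus then produce the two runs of the station, up to errors $O(\delta)$. Let $\Sigma^\pm=\{u=\pm\delta\}\cap U$.

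\subsection{Trajectories along tracks}

Let $K$ be the closed $\varrho$-neighborhood of the set of marks. We fix $\varrho$ so small that the description in~(T2) remains valid for the $3\varrho$-neighborhood. That is, along the tracks, edges outside the motor enter this neighborhood only one at a time, near arrivals, departures, and crossings. For a solution close to a track, \emph{during a crossing} means while the crossing edge has its value in~$K$. Throughout this subsection, $o(1)$ refers to $\delta\to0$ with the tracks fixed.

\begin{lem}\label{lem:real}
For all sufficiently small~$\delta$ there are a tame function~$g$ and, for each~$j$, a solution of $X_g$ from a point $\tilde q_j\in\Sigma^+$ to a point $\tilde p_j\in\Sigma^-$ with the following properties.
\begin{enumerate}[(i)]
\item The solutions follow the tracks within $o(1)$. The function $g$ is supported within $o(1)$ of the marks and equals $g_0$ near the mark of the station.
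\item During every crossing, the crossing edge~$e$ has $|D_e|>2$.
\item Near each waiting point there is a time interval on which the motor edge moves strictly forward. Its values on this interval are otherwise attained only by crossing edges.
\end{enumerate}
\end{lem}

\begin{proof}
We start from $g_0$ and treat the runs in order. Each run outside the station modifies~$g$ by an amount that is controlled by a new parameter~$\eta$. This parameter is chosen after $\delta$ and after all previous modifications, and may be as small as we please. We maintain the following statements.
\begin{enumerate}
\item[(I1)] The function $g$ is tame and $\|g\|_{L^1}=o(1)$. It is supported within $o(1)$ of the marks of the station and of the runs treated so far. The solutions constructed so far satisfy (i)--(iii).
\item[(I2)] At the end of the current solution, all motor edges of the last run and of the next run move strictly forward. Each motor edge of the next run has been strictly behind its present value ever since it entered~$K$ on its arrival.
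\item[(I3)] For each motor edge of the last run, $|g|\le\delta^3$ from its present value forward to the end of this component of~$K$. For the station the bound is~$\delta^2$.
\end{enumerate}
We also take each $\eta$ so small that the intervals on which $g$ is modified have total length less than~$\delta^3$.

\emph{Step 1: Runs of the station.} Solutions of $X_{g_0}$ along these runs have $|D_e|=3$ during all crossings. Let $K_0$ be $K$ without the component of the station. Apply Lemma~\ref{lem:narrow} with~$K_0$ to the compact family of such solutions near the two runs, omitting the arrival and departure of~$y_0$. If all parameters~$\eta$ are small enough in terms of~$\delta$, then these solutions persist with error less than~$\delta$, and with~(ii), for all functions~$g$ constructed below. No function $g$ has yet been modified near the mark at which $y_0$ arrives when a track is begun. So we may begin track~$j$ with a solution from $\Sigma^+$ to $\{u=3\delta\}$. At its end, $x_0$ and $y_0$ move forward with speed~$\delta^2$, and (I1)--(I3) hold.

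\emph{Step 2: Forces for a run outside the station.} Let the next run have direction $\sigma\one_S$ and length~$3t_1$, and let the current solution end at time $t=0$. Choose smooth monotone functions $\kappa$ and~$c$ of time such that
\[
\kappa=1\text{ near }t=0,\quad \kappa=0\text{ for }t\ge\eta,\qquad
c=3\sigma\text{ for }t\le t_1-\eta,\quad c=\eta\sigma\text{ for }t\ge t_1.
\]
Let $Y_v(\theta)$ be the total force exerted on~$v$ by the edges outside the motor, for the present~$g$. Below, $\rho_a,\rho_b\in\{\pm\eta^2\}$ have the signs for which the motor edges move forward.

If the motor is $\{a,b\}$, we assign to this edge the forces
\begin{equation}\label{eq:one}
c+\rho_a-Y_a\ \text{ on }a,\qquad c-Y_b\ \text{ on }b.
\end{equation}
They yield $\dot\theta_b=c$ and $\dot\theta_a-\dot\theta_b=\rho_a$.

If the motor is $a\sim i\sim b$, we let $\{a,i\}$ exert $\alpha$ on~$i$ and $\alpha+c/2$ on~$a$. We let $\{b,i\}$ exert $\beta$ on~$i$ and $\beta+c/2$ on~$b$. Here
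\begin{equation}\label{eq:two}
\alpha=Y_b-Y_i+\frac c2-\rho_b,\qquad \beta=Y_a-Y_i+\frac c2-\rho_a.
\end{equation}
These forces yield
\begin{equation}\label{eq:vel}
\dot\theta_a-\dot\theta_i=\rho_a,\qquad \dot\theta_b-\dot\theta_i=\rho_b,\qquad
\dot\theta_i=c+Y_a+Y_b-Y_i-\rho_a-\rho_b.
\end{equation}
Note that the two forces of each motor edge differ by $|c|/2\le3/2$, however large the $Y_v$ are.

Now let each motor edge exert $\kappa$ times its present forces plus $1-\kappa$ times the forces just assigned. All other edges keep their forces. We continue the current solution by this nonautonomous equation up to a time slightly larger than~$t_1$.

\emph{Step 3: The solution follows the run.} As $\eta\to0$, the right-hand sides remain bounded and converge for $0<t<t_1$. So the solutions converge uniformly to the solution with $\kappa=0$, $c=3\sigma$, and $\rho_a=\rho_b=0$. Its velocity differs from $3\sigma\one_S$ by at most a constant times $\sum_v|Y_v|$. As long as it stays close to the run, there are only two contributions to the~$Y_v$.

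The first comes from a departing edge. It moves forward and exerts forces of size at most~$\delta^2$, by~(I3).

The second comes from the crossing of a mark that has already been treated. By~(T3), the motor is then $a\sim i\sim b$ and the crossing edge is, say, $y=\{a,k\}$. Only $Y_a=g(\theta_k-\theta_a)$ and $Y_k=g(\theta_a-\theta_k)$ are nonzero. By~\eqref{eq:vel},
\[
\dot\theta_a-\dot\theta_k=3\sigma+g(\theta_k-\theta_a)-g(\theta_a-\theta_k).
\]
Thus $|D_y|=3$, and $|\dot\phi_y|>1$ because $g$ is tame. Hence the time integral of $|Y_a|+|Y_k|$ over the crossing is at most $\|g\|_{L^1}=o(1)$.

The total deviation from the run is therefore $o(1)$. In particular the solution does stay close to the run on all of $[0,t_1]$. During crossings of untreated marks all $Y_v$ vanish, and again the drive has modulus~$3$. For small $\eta>0$, all drives during crossings have modulus $3+O(\eta^2)$.

\emph{Step 4: Storing the forces.} The velocity of each motor edge is a convex combination of its velocity under $X_g$ and of $\eta^2$ in the forward direction. The former matters only for $t\le\eta$, where it points forward by~(I2). So each motor edge moves strictly forward, through an interval of values of length $O(\eta)$. By~(T2), no other edge has values in this interval during the run.

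We redefine $g$ on these intervals so that, at the value taken at time~$t$, the edge exerts the forces of Step~2 at time~$t$. Near the initial value this agrees with the old function. Just beyond the value taken at time~$t_1$, we return to the old function by a smooth convex interpolation. The new function~$g_\eta$ is smooth, and the solution of Step~2 on $[0,t_1]$ is a solution of~$X_{g_\eta}$.

On the modified intervals, the old function is bounded by~$\delta^3$, by (I1) and~(I3). The two forces in~\eqref{eq:one} differ by $o(1)$, since a run with one motor edge crosses no treated mark. The two forces of each edge in~\eqref{eq:two} differ by at most~$3/2$. Hence $g_\eta$ is tame. Its supremum is bounded independently of~$\eta$, so $\|g_\eta-g\|_{L^1}=O(\eta)$.

Near the end of the run all $Y_v$ vanish. An arriving edge therefore moves forward with speed $|c|+O(\eta^2)>0$. At time~$t_1$ and beyond, the assigned forces are $O(\eta)$. This gives (I2) and~(I3) for the new piece of the solution. Since the motor edges move strictly forward, the new piece also satisfies~(iii).

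\emph{Step 5: The earlier solutions persist.} As $\eta\to0$, the modified intervals shrink to the values of the motor edges at $t=0$, and they lie ahead of these values. By~(I2), there is $t_0>0$, independent of~$\eta$, such that the current solution on $[-t_0,0]$ is unaffected by the modification.

Again by~(I2), there is a fixed small neighborhood $K'$ of these values that the solution before time~$-t_0$, and the solutions for the earlier tracks, meet only through crossing edges. These have $|D_e|>2$. We apply Lemma~\ref{lem:narrow} with~$K'$. For the current solution we apply it backward in time from~$-t_0$, and for the earlier tracks forward from~$\Sigma^+$. We obtain solutions of $X_{g_\eta}$ that start on~$\Sigma^+$ and are as close to the old ones as we wish.

Properties (ii) and~(iii), and the requirement that an edge stays strictly behind a given value, are strict inequalities on compact time intervals. They involve $g$ only at values where it has not been modified. So they persist for small~$\eta$, and (I1)--(I3) hold again.

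\emph{Step 6: The end of a track.} In the run before the final run of the station, the motor is~$y_0$ and the arriving edge is~$x_0$. Here we make two changes to Step~2. We adjust $t_1$ by $o(1)$ so that the limiting solution of Step~3 ends at $u=-3\delta$. We also keep $c=3\sigma$ and let $\kappa$ return to~$1$ during the last $\eta$ units of time.

The arriving edge exerts forces of size at most~$\delta^2$, so Step~3 is unchanged. At the end, the velocity of $y_0$ under $X_g$ is $\delta^2+O(\delta^3)>0$. So $y_0$ moves strictly forward throughout, and Steps~4 and~5 apply. Continuing under the new coupling function, $y_0$ leaves the support of~$g$ after a time $O(\delta)$, during which $u$ changes by $O(\delta^3)$. From then on, Step~1 carries the solution along the last run to~$\Sigma^-$.
\end{proof}

\section{Periodic Orbits and Horseshoes}\label{sec:close}

The solutions of Lemma~\ref{lem:real} define transition maps $H_j$ from a neighborhood of $\tilde q_j$ in~$\Sigma^+$ to a neighborhood of $\tilde p_j$ in~$\Sigma^-$. These are local diffeomorphisms, and they may be extremely expanding. To control the return map, we hold the solutions for a long time between $\Sigma^-$ and~$\Sigma^+$ and let a weak additional coupling act on them.

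\subsection{Local dynamics}

Choose a spanning tree of $G-\{1,2\}$ with root~$4$, and let $w$ be a child of~$4$. Write $v^*$ for the parent of~$v$, and set $4^*=2$. The functions
\[
z_v=(\theta_v-\theta_{v^*})-(\theta_v-\theta_{v^*})(o),\qquad v\in V\smallsetminus\{1,2\},
\]
are coordinates on both $\Sigma^+$ and~$\Sigma^-$, which we thereby identify.

By~(T4), there is a coupling function~$h$, supported in the ranges over~$U$ of the edges $\{v,v^*\}$, with the following forces near~$o$. The edge $\{v,v^*\}$ exerts a prescribed force $f_v(z_v)$ on~$v$ and none on~$v^*$. In addition, $\{w,4\}$ exerts a prescribed force $B(z_w)$ on both of its endpoints. There is no force on the vertices $1$ and~$2$. So $h$ induces a vector field $Z$ in the coordinates~$z$, with flow~$Z^t$.

Define $\xi\in\R^V$ by $\xi_1=\xi_2=0$, $\xi_4=-1$, and $\xi_v=\xi_{v^*}/2$ otherwise. For $s>0$ small compared with~$U$, we use in Lemma~\ref{lem:tracks} the points
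\begin{equation}\label{eq:qp}
q_j=o+js\,\xi,\qquad p_j=o-(m+1-j)s\,\one_{V\smallsetminus\{1,2,4\}}.
\end{equation}
They satisfy~\eqref{eq:order}. As $\delta\to0$, we have $\tilde q_j\to q_j$ and $\tilde p_j\to p_j$.

\begin{lem}\label{lem:gate}
For small~$\delta$, the function $h$ can be chosen so that either one of the following holds.
\begin{enumerate}[(a)]
\item The point $\tilde q_1$ is a hyperbolic sink of~$Z$ that attracts~$\tilde p_1$.
\item The flow $Z^t$, the points $\tilde q_j$, and the maps~$H_j$ satisfy the hypotheses of Lemma~\ref{lem:horse}.
\end{enumerate}
The orbits of~$Z$ concerned stay within $O(s)$ of~$o$.
\end{lem}

\begin{proof}
For~(a), take $B=0$ and $f_v(z_v)=z_v(\tilde q_1)-z_v$. The resulting system is linear and triangular, with all eigenvalues equal to~$-1$.

For~(b), begin with $B=0$, $f_4(z_4)=z_4$, and $f_v(z_v)=-z_v$ for $v\neq4$. The origin is a saddle whose unstable manifold is spanned by~$\xi$. On the ray $\{r\xi\mid r>0\}$, which contains the~$q_j$, we have $z_4=-r$. All other $z_v$ are positive and increasing in~$r$ on this ray. The points $p_j$ have $z_4=0$ and distinct negative coordinates~$z_w$.

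Choose a $C^2$-small function $\psi$, supported in a compact subset of $\{z_w<0\}$, such that each $\tilde p_j$ lies on the graph $z_4=\psi(z_w)$. Put
\[
B=-\psi-\psi'\cdot(z_w+\psi).
\]
For $z_w\le0$ we have $\dot z_4=z_4+B(z_w)$ and $\dot z_w=-z_w-z_4$. So the graph is invariant, and $z_w\to0$ on it. The remaining coordinates then converge to zero one after the other, following the tree. Thus near each~$\tilde p_j$ the graph is the stable manifold.

Next, let $\Gamma(r)$ be a curve through the points~$\tilde q_j$ that is $C^2$-close to $r\xi$, equals $r\xi$ for small~$r$, and has components $\Gamma_2=0$ and $\Gamma_4=-r$. For $v\neq4$, redefine $f_v$ on $\{z_v>0\}$ by
\[
f_v\bigl(z_v(\Gamma(r))\bigr)=r\,\Gamma_v'(r).
\]
This is a $C^1$-small change of~$f_v$. It makes $\Gamma$ a branch of the unstable manifold, with $\dot r=r$. It does not affect the equations for $z_4$ and $z_w$ on $\{z_w\le0\}$, and the other coordinates remain contracting. So the stable manifold near each $\tilde p_j$ is unchanged. Finally, the tangent directions of $\Gamma$ at the $\tilde q_j$ can be varied freely. For a generic choice, $H_j(\Gamma)$ is transverse to the stable manifold at~$\tilde p_j$.
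\end{proof}

\subsection{Global dynamics}

We can now prove the main result. Closed curves are extended periodically in time.

\begin{thm}\label{thm:main}
Let $G$ satisfy~(H) and let $\eps>0$. Let $\gamma_j:[0,T_j]\to M$, $j=1,\dots,m$, be continuous closed curves that have a common base point and avoid the walls.
\begin{enumerate}[(a)]
\item There is a trigonometric polynomial~$g$ for which $X_g$ has a hyperbolic attracting periodic orbit $\theta(t)$ of some period~$T$, with
\[
|T-T_1|<\eps,\qquad \dist(\theta(t),\gamma_1(t))<\eps\quad\text{for }0\le t\le T.
\]
\item There is a trigonometric polynomial~$g$ for which $X_g$ has a hyperbolic set on which the flow is a suspension of the full shift on $m$ symbols. The orbit with itinerary $(j_n)_{n\in\Z}$ has return times $t_n$ with $|t_{n+1}-t_n-T_{j_n}|<\eps$ and
\[
\dist(\theta(t_n+t),\gamma_{j_n}(t))<\eps\quad\text{for }0\le t\le t_{n+1}-t_n.
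\]
\end{enumerate}
Both conclusions persist under all $C^1$-small perturbations of the vector field on~$M$. In both cases, $g$ can be chosen so that full phase synchrony is a linearly stable equilibrium as well.
\end{thm}

\begin{proof}
Divide each $[0,T_j]$ into intervals on which $\gamma_j$ varies much less than~$\eps$, and choose an interior parameter value in each. Apply Lemma~\ref{lem:tracks} with these parameter values, with the points~\eqref{eq:qp}, and with an accuracy much smaller than~$\eps$. Then apply Lemmas~\ref{lem:real} and~\ref{lem:gate} with small~$\delta$ to obtain $g$, $H_j$, and~$h$.

Fix a large time~$t_*$. In case~(a), the map $Z^{t_*}\circ H_1$ is then a contraction of a small ball around~$\tilde q_1$ into its interior. In case~(b), the maps $Z^{t_*}\circ H_j$ have the hyperbolic set of Lemma~\ref{lem:horse}. Both properties persist under $C^1$-small changes of the~$H_j$.

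Consider the coupling function $\mu g+\nu h$. Here $\nu>0$ is small, and $\mu:\Tor\to(0,1]$ is smooth and even. The function $\mu$ differs from~$1$ only on intervals of values of length at most~$\nu$. One of them lies at $u=0$, and there is one inside each of the ranges in Lemma~\ref{lem:real}(iii). The supports of $g$ and~$h$ are disjoint by~(T4), so $\mu g+\nu h$ is tame for small~$\nu$. We examine its effect on three parts of the solutions.

\emph{Between $\Sigma^-$ and~$\Sigma^+$.} Here $\dot u=\mu\delta^2$ and $\dot z=\nu Z(z)$. Choose $\mu$ near $u=0$ so that the passage takes time $t_*/\nu$. The transition map is then exactly~$Z^{t_*}$.

\emph{Near a waiting point.} By~(T5), the function $h$ has no effect, and the motor edge is the only edge that exerts a force. So $\mu$ changes the time parametrization but not the orbits. The phase difference of the motor edge obeys an autonomous equation. Hence we can make the time spent there any sufficiently large number, and it is the same for all nearby orbits.

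\emph{Everywhere else.} The intervals where $\mu\neq1$ are met only by crossing edges, which have $|D_e|>2$. So Lemma~\ref{lem:narrow} applies between consecutive waiting points, and between these and~$\Sigma^\pm$. As $\nu\to0$, the orbits, the travel times, and the transition maps (in~$C^1$) converge to those of~$g$. The convergence is uniform in the choice of~$\mu$.

Fix $\nu$ small. The return map to $\Sigma^+$ is then $C^1$-close to $Z^{t_*}\circ H_j$ near~$\tilde q_j$, whatever waiting times we choose. We obtain an attracting periodic orbit in case~(a) and a hyperbolic set in case~(b), whose orbits follow the tracks closely.

Let the time spent at each waiting point be $\Lambda$ times the length of the corresponding subinterval of $[0,T_j]$. Then multiply the coupling function by~$\Lambda$. The time spent elsewhere during one return becomes $O(1/\Lambda)$. For large~$\Lambda$, this gives the estimates in (a) and~(b).

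All conclusions persist under $C^1$-small perturbations, by hyperbolicity. Our coupling function vanishes near $\phi=0$. Add a small positive multiple of $\sin\phi$, and approximate the result in $C^1$ by a trigonometric polynomial~$g$ with $g(0)=0<g'(0)$. Then full synchrony is an equilibrium, and its linearization is $-g'(0)$ times the graph Laplacian. So it is linearly stable in~$M$.
\end{proof}

\begin{rem}
The perturbations allowed in Theorem~\ref{thm:main} need not respect the graph or any permutation symmetry. They include unequal intrinsic frequencies, unequal weights, weak additional edges, and nonpairwise terms that depend on phase differences. Conversely, by Lemma~\ref{lem:walls}, a curve that crosses a wall cannot be approximated for any~$g$.
\end{rem}

\section{Networks that Support Localized Frequency Synchrony}\label{sec:conseq}

We first determine the possible frequency patterns. Call $w\in\Z^V$ a \emph{pattern} if $w_j=w_k$ for all twins~$j,k$. Suppose that $G$ is not the $4$-cycle and that $p\in M$ lies on no wall. Then for every pattern~$w$ the closed curve
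\begin{equation}\label{eq:line}
t\mapsto p+2\pi t\,w,\qquad 0\le t\le1,
\end{equation}
avoids the walls, since it keeps the phase differences of twins constant.

\begin{thm}\label{thm:freq}
Let $G$ satisfy~(H) and not be the $4$-cycle. A vector $w\in\Z^V$ is the winding vector of a hyperbolic attracting periodic orbit, for some coupling function, if and only if it is a pattern. In particular, two oscillators are frequency synchronized for all coupling functions and all initial conditions if and only if they are twins. Every partition of~$V$ that does not separate twins is the partition into frequency clusters of some stable periodic orbit.
\end{thm}

\begin{proof}
Necessity is Lemma~\ref{lem:walls}. For sufficiency, apply Theorem~\ref{thm:main}(a) to~\eqref{eq:line}. For small~$\eps$, the periodic orbit is homotopic to this curve and so has winding vector~$w$. For a given partition, choose $w$ constant on the parts, with different entries on different parts.
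\end{proof}

This yields the classification announced in the introduction.

\begin{thm}\label{thm:class}
For a connected graph~$G$ with at least two vertices, the following are equivalent.
\begin{enumerate}[(i)]
\item The graph is neither complete nor the $4$-cycle.
\item For some coupling function, the network~\eqref{eq:net} has a weak chimera.
\end{enumerate}
If $G$ is regular or satisfies~(H), they are also equivalent to the following.
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item For a nonempty $C^1$-open set of coupling functions, the network has a weak chimera that is a hyperbolic attracting periodic orbit in~$M$. For some of these functions it coexists with stable full synchrony.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (iii) implies~(ii), and (ii) implies~(i) by Lemma~\ref{lem:walls}. Assume~(i).

If $G$ is regular, then it has at least four vertices and satisfies~(H). If $G$ satisfies~(H), let $w$ be the indicator vector of one twin class. It is nonconstant because $G$ is not complete, and it has a repeated entry because $|V|\geq4$. Theorems~\ref{thm:freq} and~\ref{thm:main} give~(iii).

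If $G$ is not regular, take $g\equiv1$. The frequency of each oscillator is then its degree. The degrees are not all equal, but in any simple graph two of them agree. So every orbit in~$M$ is a periodic weak chimera, which gives~(ii).
\end{proof}

For example, the ring of $n$ oscillators with nearest-neighbor coupling supports stable weak chimeras exactly if $n\geq5$. For $n\geq5$ this ring has no twins, so its oscillators can be divided into frequency clusters in any way whatsoever. Finally, we turn to switching.

\begin{thm}\label{thm:switch}
Let $G$ satisfy~(H) and not be the $4$-cycle, and let $w^1,\dots,w^m$ be patterns.
\begin{enumerate}[(a)]
\item For any positive integers $n_1,\dots,n_m$ and any $\eps>0$, there is a coupling function with a hyperbolic attracting periodic orbit that switches through these patterns in the given order. More precisely, for $j=1,\dots,m$ in turn, the orbit stays $\eps$-close to $p+2\pi t\,w^j$ for a time that is within $\eps$ of~$n_j$.
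\item There is a coupling function with hyperbolic periodic orbits $P_1,\dots,P_m$ that have winding vectors $w^1,\dots,w^m$, and with a transverse heteroclinic connection from $P_j$ to~$P_k$ for all $j\neq k$. Every bi-infinite itinerary among the $P_j$, with arbitrary numbers of turns near each of them, is realized by a trajectory.
\end{enumerate}
Both structures persist under all $C^1$-small perturbations of the vector field on~$M$.
\end{thm}

\begin{proof}
For~(a), concatenate the curves~\eqref{eq:line} for $w^1,\dots,w^m$, traversing the $j$th one $n_j$ times, and apply Theorem~\ref{thm:main}(a). For~(b), apply Theorem~\ref{thm:main}(b) to these $m$ curves. Let $P_j$ be the orbit with constant itinerary~$j$. The itinerary $\dots jjjkkk\dots$ gives an orbit in $\Wu(P_j)\cap\Ws(P_k)$. The intersection is transverse because this orbit lies in a hyperbolic set.
\end{proof}

If the patterns are nonconstant and have repeated entries, then the $P_j$ are weak chimeras. Thus any itinerary between any such patterns is realized by a heteroclinic structure between chimeras, as asked in~\cite{B18}. This happens on every connected regular graph that supports weak chimeras at all.

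\section{Discussion and Conclusions}\label{sec:disc}

On a large class of undirected graphs, which includes all connected regular graphs with at least four vertices, the network restricts frequency synchrony only through twins and through one additional wall on the $4$-cycle. Everything else is decided by the coupling function. In particular, pairwise interactions suffice for heteroclinic switching of localized frequency synchrony, even on graphs without populations or symmetries.

The heteroclinic networks obtained here differ from the cycles in~\cite{B18,B19,BL}. Those connect relative equilibria within invariant subspaces. They can be attracting, but they are robust only under perturbations that preserve the symmetry. Ours connect periodic orbits transversally and survive arbitrary small perturbations of the phase-difference dynamics, but they are of saddle type. The attracting form of switching that we obtain is the periodic one in Theorem~\ref{thm:switch}(a).

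Our results are existence statements. We have no useful bound on the degree of the trigonometric polynomials, and the basins of attraction and the open sets of coupling functions may be very small. The classification for a prescribed function, such as Kuramoto--Sakaguchi coupling, remains open. So does the question of how many harmonics a given graph needs. We also do not know whether Theorem~\ref{thm:main} extends to graphs that violate~(H), for which Theorem~\ref{thm:class} makes no claim about stability, or to graphs with arbitrary weights. Directed networks have further obstructions. On a directed ring we have $\dot\phi_k=g(\phi_{k+1})-g(\phi_k)$, so no phase difference can pass a maximum of~$g$ upwards or a minimum downwards.

In summary, localized frequency synchrony and switching between its patterns are not tied to special architectures. It would be interesting to know how much of this flexibility survives for the coupling functions that arise from phase reductions of specific physical oscillators.

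\end{document}
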